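\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\cd}{\cdot}

\begin{document}

\title{Faces of polar orbitopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

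\begin{abstract}
  Biliotti, Ghigi and Heinzner proved that the faces of a polar
  orbitope are, up to conjugation, the sets $K^{\sigma^\perp}\cd\sigma$,
  where $\sigma$ runs over the faces of the momentum polytope modulo the
  Weyl group. We give a short proof from first principles. It rests on
  the observation that $K^{\sigma^\perp}\cd\sigma$ is the smallest face
  containing $\sigma$, so that a face can be recognized by diagonalizing
  one of its relative interior points. That all faces are exposed is a
  consequence of the argument rather than an ingredient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{orbitope} is the convex hull of an orbit in an orthogonal
representation of a compact Lie group \cite{SSS}. It is called
\emph{polar} when the representation has a \emph{section}, that is, a
linear subspace which meets every orbit and does so orthogonally. The
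model examples come from Cartan decompositions \cite{Dadok}, and we work
with these in the setting of \cite{BGH}.

Fix a compact Lie group $U$ and a connected \emph{compatible} subgroup
$G$ of $U^\C$. Thus $G$ is closed and $G=K\cd\exp\liep$, with $K=G\cap U$
and $\liep=\lieg\cap i\liu$. The group $K$ acts on $\liep$ by the adjoint
representation. For $S\subset\liep$ we write $K^S$ and $\liep^S$ for the
centralizers of $S$ in $K$ and in $\liep$. Choose a maximal abelian
subspace $\lia\subset\liep$, with orthogonal projection
$\pi:\liep\to\lia$ and Weyl group $W=N_K(\lia)/K^\lia$. To a $K$-orbit
$\OO\subset\liep$ are attached its orbitope and its \emph{momentum
polytope},
\begin{gather*}
  \hO:=\conv\OO, \qquad P:=\conv(\OO\cap\lia).
\end{gather*}
(Kostant's convexity theorem \cite{Kostant} says that $P=\pi(\OO)$, so
this is the polytope of \cite{BGH}. We make no other use of that
theorem.) Write $\FF(\hO)$ and $\FF(P)$ for the sets of nonempty faces.
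For $\sigma\in\FF(P)$ let $\sigma^\perp$ be the space of vectors of
$\lia$ orthogonal to all differences of points of $\sigma$.

The purpose of this note is to give an elementary proof of the main
result of Biliotti, Ghigi and Heinzner \cite[Thm.~1.1]{BGH}.

\begin{teo}\label{main}
  For every $\sigma\in\FF(P)$ the set
  $\widehat\sigma:=K^{\sigma^\perp}\cd\sigma$ is a face of $\hO$, and
  $\sigma\mapsto\widehat\sigma$ induces a bijection
  $\FF(P)/W\to\FF(\hO)/K$.
\end{teo}

The face $P$ goes to $\hO$, so the same holds for proper faces. The proof
also applies to an arbitrary polar representation, see Remark
\ref{polar}.

Several proofs are known. The original one uses the Hessians of the
height functions on $\OO$, an induction along maximal chains of faces, a
splitting of centralizers into ideals, and Kostant's theorem. The
extension to invariant compact convex sets in \cite{BGH2} builds on it.
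Kobert \cite{Kobert} and Kobert and Scheiderer \cite[Thm.~5.2]{KS} deduce
the bijection quickly, in the form
$\sigma\mapsto\hO\cap\pi^{-1}(\sigma)$, from Kostant's theorem and the
fact that all faces of $\hO$ are exposed. They get this fact by realizing
$\hO$ as a spectrahedron through the fundamental representations of
$\lieg^\C$. Shi \cite{Shi} extends the bijection to representations with
a fat section, by induction along chains of faces and a convexity theorem
of Mendes \cite{Mendes}. The formula $K^{\sigma^\perp}\cd\sigma$ for the
faces is not obtained in \cite{Kobert,KS,Shi}.

The proof given here has three steps. Its only analytic ingredient is
that a first derivative vanishes at a maximum.

First, the inequalities of $P$ which are equalities on $\sigma$ cut out a
face of $\hO$. Their normals span $\sigma^\perp$, and each point of that
face commutes with all of them. Hence the point can be moved into $\lia$
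by $K^{\sigma^\perp}$, and the face is $\widehat\sigma$ (Proposition
\ref{lift}). For one normal at a time this kind of description is known,
see \cite{Lewis} for symmetric matrices, \cite[Cor.~3.1]{BGH} and
\cite[Prop.~3.1]{Shi}. Taking all the normals together produces the group
$K^{\sigma^\perp}$ directly.

Second, the formula shows that $\sigma$ meets the relative interior of
$\widehat\sigma$. It follows that any face of $\hO$ whose relative
interior meets $\lia$ is some $\widehat\sigma$ (Proposition \ref{onto}).
This is where we depart from the proofs above. They move a normal vector
of the face into $\lia$, and therefore need either exposedness or a chain
of faces. We move a relative interior point, and every nonempty face has
one.

Third, injectivity is proved by the argument of \cite{Kobert,KS}, in the
form given in \cite[Thm.~3.2(b)]{Shi} (\S\ref{proof-main}).

The lemmas of \S\ref{prelim} are classical, and we include their proofs
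so that the whole argument is visible. The final section contains two
complements which are not needed for Theorem \ref{main}. The separate
result of \cite{BGH} on parabolic subgroups is not discussed.

\section{Preliminaries}\label{prelim}

\subsection{Convex geometry}

(See \cite[\S\S 6, 18, 19]{Rock}.) Let $E$ be a nonempty convex set in a
Euclidean space $V$. Its interior in the affine hull $\aff E$ is nonempty
and is denoted by $\relint E$. A \emph{face} of $E$ is a convex subset
which contains a segment of $E$ as soon as it contains a relative
interior point of that segment. If $E$ is compact, $\beta\in V$ and
$S\subset V$, set
\begin{gather*}
  h_E(\beta):=\max_{z\in E}\sx z,\beta\xs,\qquad
  F_S(E):=\{z\in E:\sx z,\beta\xs=h_E(\beta)\text{ for all }\beta\in S\}.
\end{gather*}
Then $F_S(E)$ is a face, and $F_\emptyset(E)=E$. The faces
$F_{\{\beta\}}(E)$ with $\beta\ne0$ are called \emph{exposed}.

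\begin{lemma}\label{absorb}
  If a face $F$ of $E$ meets the relative interior of a convex set
  $C\subset E$, then $C\subset F$.
\end{lemma}
\begin{proof}
  Let $y\in F\cap\relint C$ and $z\in C$, $z\neq y$. The segment from $z$
  to $y$ can be prolonged beyond $y$ inside $C$. Hence $z\in F$.
\end{proof}

\begin{lemma}\label{polytope}
  Let $P\subset V$ be a polytope. Every point of $P$ lies in the relative
  interior of a face. Every nonempty face $\sigma$ equals $F_S(P)$ for
  some finite set $S$ that spans $\sigma^\perp$.
\end{lemma}
\begin{proof}
  The polytope is defined by inequalities
  $\sx\,\cd\,,\beta\xs\le h_P(\beta)$, with $\beta$ in a finite set. Given
  $y\in P$, let $S$ consist of those $\beta$ for which equality holds at
  $y$. Then $F_S(P)=P\cap(y+S^\perp)$. This face contains a neighbourhood
  of $y$ in $y+S^\perp$, because the other inequalities are strict at $y$.
  So its affine hull is $y+S^\perp$ and $y\in\relint F_S(P)$. If $y$ was
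  chosen in $\relint\sigma$, Lemma \ref{absorb} gives both inclusions
  between $\sigma$ and $F_S(P)$.
\end{proof}

\subsection{Centralizers}

(See \cite[Ch.~VI, VII]{Knapp}. Conjugating by maximizing a scalar
product goes back to Hunt \cite{Hunt}.) Take a $U$-invariant scalar
product on $\liu$, transport it to $i\liu$ by multiplication by $i$, and
declare $\liek\perp\liep$. This gives a $K$-invariant scalar product on
$\lieg=\liek\oplus\liep$ with
\begin{gather}\label{inv}
  \sx[\xi,z],\beta\xs=\sx\xi,[\beta,z]\xs
  \qquad\text{for }\xi\in\liek,\ z,\beta\in\liep.
\end{gather}
In the next two lemmas $S$ may be empty, in which case $K^S=K$ and
$\liep^S=\liep$.

\begin{lemma}\label{max}
  Let $S\subset\liep$ and $z,\beta\in\liep^S$. If $z$ is a maximum point
  of $\sx\,\cd\,,\beta\xs$ on $K^S\cd z$, then $[\beta,z]=0$.
\end{lemma}
\begin{proof}
  The vector $\xi:=[\beta,z]\in\liek$ commutes with $S$, so
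  $\exp(t\xi)\in K^S$. The derivative of $\sx\exp(t\xi)\cd z,\beta\xs$ at
  $t=0$ therefore vanishes. By \eqref{inv} it equals $|\xi|^2$.
\end{proof}

\begin{lemma}\label{diag}
  {\rm(a)} If $S\subset\lia$, then $\liep^S=K^S\cd\lia$.

  {\rm(b)} The group $W$ is finite, and $(K\cd y)\cap\lia=W\cd y$ for
  $y\in\lia$.
\end{lemma}
\begin{proof}
  The operators $\ad y$ on $\lieg$, $y\in\lia$, commute and are symmetric
  by \eqref{inv}. Pick $v\in\lia$ on which none of their nonzero joint
  eigenvalues vanishes. Then $\liep^v=\liep^\lia=\lia$.

  (a) Let $z\in\liep^S$. By Lemma \ref{max} a maximum point of
  $\sx\,\cd\,,v\xs$ on the compact set $K^S\cd z\subset\liep^S$ lies in
  $\liep^v=\lia$. So $z\in K^S\cd\lia$. The other inclusion is clear.

  (b) Suppose that $y'=k\cd y\in\lia$. Since $k\cd v\in\liep^{y'}$, by (a)
  we can multiply $k$ on the left by an element of $K^{y'}$ so that
  $k\cd v\in\lia$. Then $\lia\subset\liep^{k\cd v}=k\cd\lia$, so
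  $k\in N_K(\lia)$ and $y'\in W\cd y$. Finally $[\liek,\lia]\perp\lia$ by
  \eqref{inv}. Hence the compact groups $N_K(\lia)$ and $K^\lia$ have the
  same Lie algebra, and $W$ is finite.
\end{proof}

In particular $\OO\cap\lia$ is a $W$-orbit and $P$ is a $W$-invariant
polytope.

\section{Face structure}\label{faces}

\subsection{Faces from the momentum polytope}

We begin with the easy inclusion in Kostant's theorem.

\begin{lemma}\label{support}
  We have $h_{\hO}=h_P$ on $\lia$, and $\hO\cap\lia=\pi(\hO)=P$.
\end{lemma}
\begin{proof}
  Let $\beta\in\lia$. By Lemmas \ref{max} and \ref{diag}(a), a maximum
  point of $\sx\,\cd\,,\beta\xs$ on $\OO$ lies in
  $\liep^\beta=K^\beta\cd\lia$. The function is $K^\beta$-invariant, so
  the maximum is also attained on $\OO\cap\lia$. Thus
  $h_{\hO}(\beta)=h_P(\beta)$. It follows that $\pi(\hO)$ satisfies the
  inequalities defining $P$, whence
  $\pi(\hO)\subset P\subset\hO\cap\lia\subset\pi(\hO)$.
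\end{proof}

\begin{prop}\label{lift}
  Let $\sigma\in\FF(P)$ and choose $S\subset\lia$ as in Lemma
  \ref{polytope}. Then $\widehat\sigma=F_S(\hO)$. In particular
  $\widehat\sigma$ is a face of $\hO$.
\end{prop}
\begin{proof}
  The face $F:=F_S(\hO)$ is invariant under $K^S=K^{\sigma^\perp}$, and
  $F\cap\lia=F_S(P)=\sigma$ by Lemma \ref{support}. If $z\in F$ and
  $\beta\in S$, then $z$ maximizes $\sx\,\cd\,,\beta\xs$ on
  $K\cd z\subset\hO$, so $[\beta,z]=0$ by Lemma \ref{max}. Hence
  $F\subset\liep^S=K^S\cd\lia$, and
  $F=K^S\cd(F\cap\lia)=\widehat\sigma$.
\end{proof}

\subsection{All faces are exposed}

\begin{prop}\label{onto}
  {\rm(a)} For $\sigma\in\FF(P)$, the smallest face of $\hO$ containing
  $\sigma$ is $\widehat\sigma$.

  {\rm(b)} Every $F\in\FF(\hO)$ is $K$-conjugate to some $\widehat\sigma$.
\end{prop}
\begin{proof}
  (a) The set $\relint\widehat\sigma$ is a nonempty
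  $K^{\sigma^\perp}$-invariant subset of $K^{\sigma^\perp}\cd\sigma$, so
  it meets $\sigma$. By Lemma \ref{absorb} every face containing $\sigma$
  contains $\widehat\sigma$.

  (b) Since $\liep=K\cd\lia$, we may conjugate $F$ so that $\relint F$
  contains a point $y$ of $\hO\cap\lia=P$. Let $\sigma$ be a face of $P$
  with $y\in\relint\sigma$, and apply Lemma \ref{absorb} twice. The face
  $\widehat\sigma$ contains $y\in\relint F$, so $F\subset\widehat\sigma$.
  The face $F$ contains $y\in\relint\sigma$, so $\sigma\subset F$. By (a)
  we get $F=\widehat\sigma$.
\end{proof}

\begin{cor}
  Every proper face of $\hO$ is exposed.
\end{cor}
\begin{proof}
  Up to conjugation it is a nonempty face $F_S(\hO)$ with $S$ finite, and
  this is exposed by the sum of the elements of $S$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-main}

By Proposition \ref{lift}, $\sigma\mapsto\widehat\sigma$ maps $\FF(P)$ to
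$\FF(\hO)$. For $n\in N_K(\lia)$ we have
$K^{(n\cd\sigma)^\perp}=nK^{\sigma^\perp}n^{-1}$, hence
$\widehat{n\cd\sigma}=n\cd\widehat\sigma$. So there is an induced map
$\FF(P)/W\to\FF(\hO)/K$. It is surjective by Proposition \ref{onto}(b).

To prove injectivity, suppose that $k\cd\widehat\sigma=\widehat\tau$ with
$k\in K$, and pick $y\in\relint\sigma$. Since
$k\cd y\in K^{\tau^\perp}\cd\tau$, the orbit $K\cd y$ meets $\tau$. By
Lemma \ref{diag}(b) there is $w\in W$ with $w\cd y\in\tau$, and Lemma
\ref{absorb} gives $w\cd\sigma\subset\tau$. By symmetry
$w'\cd\tau\subset\sigma$ for some $w'\in W$. Thus
$ww'\cd\tau\subset w\cd\sigma\subset\tau$. As $ww'$ has finite order, both
inclusions are equalities. \qed

\begin{remark}\label{polar}
  Let $V$ be any polar representation of a compact Lie group $K$, with
  section $\lia$. Read $K^S$ as the pointwise stabilizer of $S$, and
  replace $\liep^S$ by
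  $\nu(S):=\bigcap_{\beta\in S}(\liek\cd\beta)^\perp$. This section used
  only the following facts about the action.
  \begin{enumerate}
  \item A maximum point of $\sx\,\cd\,,\beta\xs$ on a $K$-orbit lies in
    $(\liek\cd\beta)^\perp$.
  \item $W$ is finite and $(K\cd y)\cap\lia=W\cd y$ for $y\in\lia$.
  \item $\nu(S)\subset K^S\cd\lia$ for every finite set $S\subset\lia$.
  \end{enumerate}
  The first follows by differentiating. The second is proved in
  \cite[\S4]{PT}, together with the fact that for $\beta\in\lia$ the
  representation of $K^\beta$ on $(\liek\cd\beta)^\perp$ is again polar
  with section $\lia$. Applying this to the elements of $S$ in turn gives
  a polar representation of $K^S$, with section $\lia$, on a subspace
  containing $\nu(S)$. This proves the third. So Theorem \ref{main} holds
  for $V$, including the formula for the faces, without appeal to Dadok's
  classification.
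\end{remark}

\section{Final remarks}

The faces of $\hO$ are themselves orbitopes \cite[Prop.~3.6]{BGH}. To
recover this we use the standard fact that, $G$ being connected, $W$ is
generated by the reflections $s_\lambda$ in the restricted roots, so that
each $W$-orbit meets a closed Weyl chamber exactly once
\cite[Ch.~II, VII]{Knapp}.

\begin{prop}
  The face $\widehat\sigma$ is the convex hull of one
  $K^{\sigma^\perp}$-orbit.
\end{prop}
\begin{proof}
  As a face of $\conv\OO$, it is the convex hull of
  $\widehat\sigma\cap\OO=K^{\sigma^\perp}\cd(\sigma\cap\OO)$. Let
  $W'\subset W$ be the pointwise stabilizer of $\sigma^\perp$. It
  preserves $\sigma=F_S(P)$, where $S$ is as in Lemma \ref{polytope}. It
  suffices to show that $W'$ is transitive on $\sigma\cap\OO$.

  Choose a linear combination $\gamma$ of $S$ with positive coefficients
  such that every root vanishing on $\gamma$ vanishes on $S$. Choose an
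  open chamber $C$ with $\gamma\in\overline C$, and $v\in C$. In a given
  $W'$-orbit in $\sigma\cap\OO$, let $y$ maximize $\sx\,\cd\,,v\xs$. For a
  root $\lambda$ which is positive on $C$ and for $u\in\lia$, we have
  \begin{gather*}
    \sx y-s_\lambda y,u\xs=2\lambda(y)\lambda(u)/|\lambda|^2 .
  \end{gather*}
  If $\lambda(\gamma)>0$, take $u=\gamma$, noting that $y$ maximizes
  $\sx\,\cd\,,\gamma\xs$ on $P$. Otherwise $s_\lambda\in W'$, and we take
  $u=v$. In both cases the left side is nonnegative, so $\lambda(y)\ge0$.
  Hence every $W'$-orbit in $\sigma\cap\OO$ contains the unique point of
  $\OO\cap\overline C$.
\end{proof}

The argument also covers invariant convex sets which need not be closed
or bounded. The compact case is \cite[Thm.~0.1]{BGH2}, and the passage to
single orbits below is borrowed from \cite[Lemma~1.4]{BGH2}.

\begin{teo}
  Theorem \ref{main} remains true if $\hO$ is replaced by any nonempty
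  $K$-invariant convex set $E\subset\liep$ and $P$ by $Q:=E\cap\lia$.
\end{teo}
\begin{proof}
  For $z\in E$ let $P_z\subset Q$ be the momentum polytope of $K\cd z$. By
  Lemma \ref{support}, $\pi(z)\in P_z$. Thus $\pi(E)=Q$, and
  $F:=E\cap\pi^{-1}(\sigma)$ is a face of $E$ for each $\sigma\in\FF(Q)$.
  We claim that $F=\widehat\sigma$.

  If $k\in K^{\sigma^\perp}$ and $y\in\sigma$, then $\pi(k\cd y)-y$ is
  orthogonal to $\sigma^\perp$. So $\pi(k\cd y)$ lies in
  $Q\cap\aff\sigma$, which equals $\sigma$ by Lemma \ref{absorb}. Hence
  $\widehat\sigma\subset F$. Conversely let $z\in F$. Then
  $\tau:=\sigma\cap P_z$ is a face of $P_z$ containing $\pi(z)$. Write
  $\tau=F_S(P_z)$ as in Lemma \ref{polytope}. By Lemma \ref{support} and
  Proposition \ref{lift}, $z\in F_S(\conv(K\cd z))=K^{\tau^\perp}\cd\tau$.
  Since $\tau\subset\sigma$, we have
  $K^{\tau^\perp}\subset K^{\sigma^\perp}$, so $z\in\widehat\sigma$.

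  Therefore $\widehat\sigma$ is a face. Every point of a convex set lies
  in the relative interior of a face \cite[Thm.~18.2]{Rock}, so the proofs
  in Proposition \ref{onto} and \S\ref{proof-main} apply unchanged.
\end{proof}

\end{document}
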